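\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\We}{\widetilde{W}}
\newcommand{\Ap}{\mathcal{A}^{+}}
\newcommand{\Ga}{\widehat{\mathcal{G}}}
\newcommand{\Gp}{\Ga^{\mathrm{par}}}
\newcommand{\Gs}{\Ga^{\mathrm{stab}}}
\newcommand{\Gper}{\Ga^{\mathrm{per}}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\tB}{\widetilde{\mathscr{B}}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\st}{^{\mathrm{stab}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Iw}{\mathbf{I}}
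\newcommand{\gle}{\preccurlyeq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{expl}[theor]{Example}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The stable moment graph in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lanini lifted Lusztig's stabilisation of affine Kazhdan--Lusztig polynomials to a functor from sheaves on the parabolic Bruhat graph to sheaves on the stable moment graph. We compute this functor on indecomposable Braden--MacPherson sheaves, in every residue characteristic and on every translation-stable interval. The image is a sum of translates of one indecomposable sheaf, and the multiplicities are those of the Weyl modules in a tilting module for the dual group. This gives an exact criterion for indecomposability, and a modular form of Lusztig's theorem.
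\end{abstract}
\maketitle

\section{Introduction}

Lusztig's conjecture on the simple characters of reductive groups in characteristic $p$ is phrased in terms of affine Kazhdan--Lusztig polynomials. In \cite{Lu} he showed that these polynomials become constant when both indices are translated deep into the dominant chamber. The limits are the generic polynomials. The conjecture is now known to require very large $p$, and for the other primes one uses the $p$-Kazhdan--Lusztig polynomials, which record the stalks of parity sheaves \cite{JMW1,RW}. By a theorem of Fiebig and Williamson \cite{FW}, they are the graded ranks of the stalks of the Braden--MacPherson sheaves \cite{BM}, or BMP-sheaves, with coefficients in $\ZZ_p$.

Lanini \cite{La1} explained Lusztig's theorem in this language. She deleted from the parabolic Bruhat graph $\Gp$ the edges whose labels change under translation, and obtained the stable moment graph $\Gs$ together with a restriction functor $M\mapsto M\st$. Her main theorem states that this functor preserves indecomposable BMP-sheaves on an interval which lies far enough inside the chamber and satisfies the GKM condition. In \cite{La2} she deduced that in characteristic zero the BMP-sheaves on the periodic graph compute semi-infinite intersection cohomology.

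Abe \cite{Ab1} has since studied BMP-sheaves on the periodic graph over rings of mixed characteristic. In \cite{Ab2} he observed that $p$-Kazhdan--Lusztig polynomials do not stabilise, and proved that they become periodic modulo any $p^r$ such that $2p^r$ exceeds the length of the interval. This does not say what the periodic values are, or how they are related to the stable graph. We answer both questions by computing Lanini's functor.

Call an interval for the generic order \emph{stable} if it consists of dominant alcoves. This is exactly the condition for the corresponding Bruhat interval not to grow under further translation. Let $\sB(y)$ and $\sP(y)$ be the indecomposable BMP-sheaves with top vertex $y$ on the parabolic and on the stable graph. Let $T(\lambda)$ and $\Delta(\nu)$ be the tilting and Weyl modules of the Langlands dual group in characteristic $p$.

\begin{theor}\label{intro}
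Let $I=[A,w]$ be a stable interval, and write $w=c+\lambda$ with $c$ in the fundamental box. Let $k$ be a field or a complete discrete valuation ring, of any residue characteristic $p\geq0$, such that $(\Gp_I,k)$ is a GKM-pair. (This is automatic if $k$ has characteristic zero, for instance if $k=\ZZ_p$.) Then, on $I$,
\[
\sB(w)\st\cong\bigoplus_{\nu\,:\,c+\nu\in I}\sP(c+\nu)^{\oplus (T(\lambda):\Delta(\nu))}.
\]
This sheaf is indecomposable if and only if $\binom{\alpha(\lambda+\rho)-1}{m}$ is invertible in $k$ for all positive roots $\alpha$ and all $m\geq1$ such that $w-m\alpha^\vee\in I$.
\end{theor}

For $p=0$ this is Lanini's theorem, with an explicit range in place of ``far enough''. For $p>0$ it also corrects her statement: the GKM condition does not imply indecomposability, however deep the interval lies (Example \ref{counter}). Taking stalks expresses the spherical $p$-Kazhdan--Lusztig polynomials through the stable graph, and gives the least power of $p$ that can serve as a period in Abe's theorem (Corollary \ref{poly}).

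The formula is an analogue of Donkin's tensor product formula \cite{Do1}. For $p\geq 2h-2$, with $h$ the Coxeter number, Donkin's formula and \cite{RW} already give information on the values at $1$ of these polynomials, as noted in \cite{Ab2}. Our result is graded and needs no bound on $p$. In this last respect it resembles the stable form of Donkin's conjecture, due to Parshall and Scott (see \cite{So}). In characteristic zero, the equality of polynomials on stable intervals can also be read off from Kato's formula \cite{Ka}.

The contents of the sections are as follows.

Section 2 introduces stable intervals and proves two facts on tilting modules near their highest weight. Section 3 recalls the moment graphs, their BMP-sheaves and the link with parity complexes. It also gives a criterion for flabbiness in terms of determinants.

In Section 4 we state the main result, derive its corollaries and discuss its hypotheses. In Section 5 we prove that $\sB(w)\st$ is flabby, and that each of its summands gives rise to a summand of the convolution of $\sB(w)$ with a large spherical parity sheaf. This settles characteristic zero.

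Section 6 treats the general case. Repeated convolution removes the unwanted summands on suitable translates of $I$. These translates can be taken $p$-adically close to $I$, and a compactness argument then gives the theorem on $I$ itself.

Appendix A identifies spherical parity sheaves with tilting modules near the open orbit. It is needed only for bad primes.

\section{Alcoves and tilting modules}

\subsection{Basic notation}
Let $\Phi\supset\Phi_+\supset\Pi$ be the roots, positive roots and simple roots of a simple complex Lie algebra $\mathfrak g$. Let $W$ be its Weyl group, with longest element $w_0$. We write $X$ for the coweight lattice, $\leq$ for the dominance order on $X$, $\rho$ for half the sum of the positive coroots, and $u\cdot\nu=u(\nu+\rho)-\rho$.

The extended affine Weyl group $\We=X\rtimes W$ acts on $X\otimes\mathbb R$. It also acts on the lattice of affine functions $Y=\ZZ\Phi\oplus\ZZ\delta$, where $\delta$ is the constant function $1$. The \emph{real roots} are the elements $\beta=\alpha+n\delta$ with $\alpha\in\Phi$, and $s_\beta$ is the corresponding reflection. We write $x+\mu$ for $t_\mu x$, where $t_\mu$ is the translation by $\mu$.

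Let $A^+$ be the fundamental alcove, and let $\ell$ and $\leq$ be the associated length and Bruhat order on $\We$. An element $x$ is \emph{dominant} if $xA^+$ lies in the dominant chamber. The set $\Ap$ of dominant elements is the set of minimal representatives of $W\backslash\We$, and $\bar x$ denotes the dominant element of $Wx$.

An element $c$ is \emph{restricted} if $cA^+$ lies in the fundamental box, which is defined by $0<\alpha<1$ for all $\alpha\in\Pi$. Every $x\in\We$ is uniquely $c+\lambda$ with $c$ restricted and $\lambda\in X$. We call $c$ the \emph{type} of $x$. The element $x$ is dominant if and only if $\lambda$ is, and then $\ell(x)=\ell(c)+\ell(t_\lambda)$.

\subsection{Stable intervals}\label{stableint}
The \emph{generic order} $\gle$ on $\We$ is generated by the relations $x\prec s_{\alpha-n\delta}x$, where $\alpha\in\Phi_+$ and $\alpha<n$ on $xA^+$ \cite{Lu}. It is invariant under translations and its intervals are finite. We have $x\gle\bar x$, and $x\gle x+\gamma$ if and only if $\gamma\geq0$.

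The two orders agree on a pair of dominant elements that differ by a reflection. By the chain property \cite[Theorem 2.5.5]{BB}, it follows that $x\leq y$ implies $x\gle y$ for $x,y\in\Ap$.

\begin{defin}
A non-empty interval $I=[A,w]=\{x\in\We\mid A\gle x\gle w\}$ is \emph{stable} if $I\subset\Ap$.
\end{defin}

A stable interval coincides, as a poset, with the Bruhat interval from $A$ to $w$ in $\Ap$. Its translates by dominant coweights are stable, and every interval has a stable translate. Hence a Bruhat interval in $\Ap$ is stable if and only if it acquires no new elements under dominant translations. In particular the intervals that are far enough in the sense of \cite{La1} are stable.

There is a simple sufficient condition. Suppose that $w=c+\lambda$ and $w-\sum_{\alpha\in\Pi}k_\alpha\alpha^\vee\gle A$. The barycentre of an alcove of $I$ is then obtained from that of $wA^+$ by subtracting $\sum\tau_\alpha\alpha^\vee$ with $0\leq\tau_\alpha\leq k_\alpha$. So $I$ is stable if $\alpha(\lambda)\geq2k_\alpha$ for all $\alpha\in\Pi$.

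\subsection{Tilting modules near their highest weight}
Let $G^\vee$ be the split simply connected group with weight lattice $X$ and roots $\Phi^\vee$. Over the prime field of characteristic $p\geq0$ it has Weyl modules $\Delta(\lambda)$, dual Weyl modules $\nabla(\lambda)$ and indecomposable tilting modules $T(\lambda)$. Put
\[
d_{\nu,\lambda}=(T(\lambda):\Delta(\nu)).
\]

A \emph{cap} of $\lambda$ is a non-empty set $\Omega$ of dominant coweights that is upwardly closed in $\{\nu\in X\mid\nu\leq\lambda\}$. For instance, if $I=[A,c+\lambda]$ is stable, then $\Omega_I=\{\nu\mid c+\nu\in I\}$ is a cap. If $\eta\leq\lambda$ is dominant and $u\neq1$, then $u\cdot\eta$ is not dominant, so it lies above no element of $\Omega$. Kostant's formula therefore gives
\begin{equation}\label{kostant}
\dim\Delta(\eta)_\nu=\wp(\eta-\nu)\qquad(\nu\in\Omega),
\end{equation}
where $\wp$ is the partition function.

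Let $\mathcal C_\Omega$ be the quotient of the category of $G^\vee$-modules with weights $\leq\lambda$ by the modules without weights in $\Omega$. It is a highest weight category. Its standard, costandard and indecomposable tilting objects are the images of $\Delta(\nu)$, $\nabla(\nu)$ and $T(\nu)$ for $\nu\in\Omega$ \cite[Appendix]{Do2}.

Part (ii) of the next lemma is a form of Fiebig's periodicity theorem \cite{Fi}. Frobenius twists are used in the same way in \cite{Ab2}.

\begin{lem}\label{tilt}
Let $p>0$ and let $\Omega$ be a cap of $\lambda$.
\begin{itemize}
\item[(i)] We have $d_{\nu,\lambda}=0$ for all $\nu\in\Omega\setminus\{\lambda\}$ if and only if $p\nmid\binom{\alpha(\lambda+\rho)-1}{m}$ for all $\alpha\in\Phi_+$ and $m\geq1$ with $\lambda-m\alpha^\vee\in\Omega$.
\item[(ii)] If $\lambda-p^r\alpha^\vee\notin\Omega$ for all $\alpha\in\Pi$, then $d_{\nu+\mu,\lambda+\mu}=d_{\nu,\lambda}$ for all $\nu\in\Omega$ and all dominant $\mu\in p^rX$.
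\end{itemize}
\end{lem}
\begin{proof}
(i) The first condition says that $\Delta(\lambda)$ is tilting, or equivalently simple, in $\mathcal C_\Omega$. Put $N_\alpha=\alpha(\lambda+\rho)$. By Jantzen's sum formula \cite[II.8.19]{Ja}, it holds if and only if
\[
\sum_{\alpha\in\Phi_+}\ \sum_{0<m<N_\alpha}v_p(N_\alpha-m)\,\chi(\lambda-m\alpha^\vee)
\]
has no weights in $\Omega$. Here $\chi(\eta)=\sum_u(-1)^{\ell(u)}\mathbf e(u\cdot\eta)$, where $\mathbf e(\eta)$ is the Verma character.

The weight $u\cdot(\lambda-m\alpha^\vee)$ lies on the root string between $u\cdot\lambda$ and $us_\alpha\cdot\lambda$, so it is below one of them. It can therefore belong to $\Omega$ only if $u\in\{1,s_\alpha\}$. Thus on $\Omega$ the sum equals
\[
\sum_{\alpha\in\Phi_+}\ \sum_{0<m<N_\alpha}\bigl(v_p(N_\alpha-m)-v_p(m)\bigr)\,\mathbf e(\lambda-m\alpha^\vee).
\]
The weights $\lambda-m\alpha^\vee$ are pairwise distinct. So this vanishes on $\Omega$ if and only if $v_p(N_\alpha-m)=v_p(m)$ whenever $\lambda-m\alpha^\vee\in\Omega$. Now use $\binom{N-1}{m}=\prod_{j=1}^m(N-j)/j$.

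(ii) The simple module $L$ of highest weight $\mu$ is an $r$-th Frobenius twist. So each of its other weights is $\leq\mu-p^r\alpha^\vee$ for some $\alpha\in\Pi$. If $V$ has weights $\leq\lambda$, it follows that $(V\otimes L)_{\nu+\mu}=V_\nu\otimes L_\mu$ for $\nu\in\Omega$. Between these weight spaces, divided powers of root vectors act through the first factor.

By \eqref{kostant}, the exact functor $-\otimes L\colon\mathcal C_\Omega\to\mathcal C_{\Omega+\mu}$ therefore sends $\Delta(\nu)$ to $\Delta(\nu+\mu)$ and $\nabla(\nu)$ to $\nabla(\nu+\mu)$. It is bijective on morphisms from standard to costandard objects. Hence it preserves tilting objects and is fully faithful on them, so it sends $T(\lambda)$ to $T(\lambda+\mu)$.
\end{proof}

\section{Sheaves on moment graphs}

Throughout, $k$ is a field or a complete discrete valuation ring, of residue characteristic $p\geq0$. We put $S=\Sym(Y\otimes k)$, with $Y$ in degree $2$, and write $\m$ for its graded maximal ideal. Real roots are primitive in $Y$, so they are prime elements of $S$.

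\subsection{The graphs}
We use the following moment graphs. Labels are real roots up to sign, and edges point from the smaller to the larger vertex.
\begin{itemize}
\item The \emph{Bruhat graph} $\Ga$ has vertex set $(\We,\leq)$, and an edge labelled $\beta$ between $x$ and $s_\beta x$.
\item The \emph{parabolic graph} $\Gp$ has vertex set $(\Ap,\leq)$, and an edge labelled $\beta$ between $x$ and $\overline{xs_\beta}$ whenever these differ.
\item The \emph{periodic graph} $\Gper$ has vertex set $(\We,\gle)$, and an edge labelled $\beta$ between $x$ and $xs_\beta$. Translations are automorphisms of $\Gper$.
\item The \emph{stable graph} $\Gs$ is the full subgraph of $\Gper$ on $\Ap$.
\end{itemize}
A subscript $I$ denotes the full subgraph on $I$. A graph and $k$ form a \emph{GKM-pair} if the labels at each vertex are pairwise non-proportional in $Y\otimes k$. For the graphs above this always holds when $k$ has characteristic zero.

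\begin{rem}
Using $\We$ replaces each graph of \cite{La1} by finitely many copies of it. In \cite{La1} the labels are affine coroots and $2\in k^\times$. The resulting graphs are isomorphic to ours, unless $p=3$ and $\mathfrak g$ has type $G_2$. We use roots because they are the labels that occur on the affine flag variety.
\end{rem}

The next lemma extends \cite[Lemma 4.1]{La1} to all stable intervals.

\begin{lem}\label{edges}
Let $I$ be stable. The edges of $\Gp_I$ are those of $\Gs_I$, together with the edges $x\to x+m\alpha^\vee$ in $I$, where $\alpha\in\Phi_+$ and $m\geq1$. The latter have label $x^{-1}(\alpha+m\delta)$.

For $\mu$ dominant, translation by $\mu$ identifies the oriented graphs underlying $\Gp_I$ and $\Gp_{I+\mu}$. It fixes the labels of the first kind and adds $\alpha(\mu)\delta$ to those of the second kind.
\end{lem}
\begin{proof}
Let $x\to y$ be an edge, with $y=\bar z$, $z=s_{\alpha-n\delta}x$ and $\alpha\in\Phi_+$. Its label is $x^{-1}(\alpha-n\delta)$. We have $n\neq0$ and $z>x$, so the hyperplane $\alpha=n$ does not separate $xA^+$ from $A^+$.

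If $n>0$, then $x\prec z\gle y$. Thus $z\in I$ is dominant, and $y=z$. If $n=-m<0$, the same argument applies to $s_\alpha z=x+m\alpha^\vee$. The remaining assertions are immediate.
\end{proof}

The edges of the second kind are called \emph{non-stable}. For a sheaf $M$ on $\Gp_I$, the sheaf $M\st$ on $\Gs_I$ is obtained by forgetting them.

\subsection{BMP-sheaves}
A sheaf $M$ on a moment graph consists of finitely generated graded $S$-modules $M^x$ and $M^E$, with $M^E$ killed by the label $l(E)$, and of maps $M^x\to M^E$ for the ends $x$ of $E$. We write $\Gamma(J,M)$ for the module of compatible families $(m_x)_{x\in J}$. A set of vertices is \emph{open} if it is upwardly closed. The sheaf is a \emph{BMP-sheaf} if:
\begin{itemize}
\item[(BMP1)] each $M^x$ is graded free;
\item[(BMP2)] $M^y\to M^E$ induces an isomorphism $M^y/l(E)M^y\cong M^E$ for each edge $E\colon x\to y$;
\item[(BMP3)] $M$ is flabby, that is, sections over open sets extend to global sections;
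\item[(BMP4)] the global sections surject onto each $M^x$.
\end{itemize}
The \emph{costalk} at $x$ is $M_x=\ker\bigl(M^x\to\bigoplus_{E\colon x\to y}M^E\bigr)$.

We recall some facts from \cite[\S6]{FW}. For each vertex $y$ there is an indecomposable BMP-sheaf with top vertex $y$, unique up to shift. It is built downwards from $y$ by taking projective covers. So it satisfies $M_x\subset\m M^x$ for $x\neq y$, and an endomorphism that is bijective at $y$ is an automorphism. On a finite graph every BMP-sheaf is a sum of shifts of these sheaves, and is thus determined by the graded ranks of its stalks. It follows that:
\begin{equation}\label{mult}
\begin{gathered}
\text{the graded multiplicity in $M$ of the indecomposable with top vertex $x$}\\
\text{is given by the image of $M_x$ in $M^x/\m M^x$.}
\end{gathered}
\end{equation}
Graded multiplicities lie in $\NN[v^{\pm1}]$, and we compare them coefficientwise.

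Let $\sB(y)$ and $\sP(y)$ be the indecomposable BMP-sheaves on $\Gp$ and $\Gper$. For $y=c+\nu$ we place the generator of the top stalk in degree $-\ell(c)-\sum_{\alpha\in\Phi_+}\alpha(\nu)$, which is $-\ell(y)$ if $y$ is dominant. If $I$ is stable, their restrictions for $y\in I$ are the indecomposable BMP-sheaves on $\Gp_I$ and $\Gs_I$. We use the same symbols for them.

We need a form of flabbiness that survives base change and limits. Let $M$ satisfy (BMP1), and let $r_x$ be the rank of $M^x$. A \emph{frame} at $x$ is a family of $r_x$ homogeneous global sections, supported on vertices $\leq x$, whose components in $M^x$ have determinant in
\[
k^\times\cdot\prod_{E\colon x\to y}l(E)^{r_y}.
\]

\begin{lem}\label{frames}
Consider a finite moment graph labelled by real roots that forms a GKM-pair with $k$. Let $M$ satisfy \textup{(BMP1)}, \textup{(BMP2)} and \textup{(BMP4)}. Then $M$ has a frame at every vertex if and only if it is flabby with free costalks. The components at $x$ of a frame at $x$ form a basis of $M_x$.
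\end{lem}
\begin{proof}
By (BMP2) and (BMP4), the map $M^x\to M^E$ is onto for each $E\colon x\to y$. A prime $\mathfrak p\subset S$ of height one contains at most one of the labels at $x$. So $(M^x/M_x)_{\mathfrak p}$ has length $r_y$ if $\mathfrak p=(l(E))$ for such an edge, and is zero otherwise.

Hence $r_x$ elements of $M_x$ have the prescribed determinant if and only if they span $M_x$ at all primes of height one. A free module is the intersection of its localisations at these primes, so this happens if and only if they form a basis of $M_x$.

Finally, $M$ is flabby if and only if, for all $x$, every element of $M_x$ extends to a global section supported on vertices $\leq x$. For necessity, extend by zero on the vertices $\not\leq x$. For sufficiency, take a section over an open set, subtract such a global section at a maximal vertex of its support, and repeat.
\end{proof}

\subsection{Parity complexes}\label{parity}
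In this subsection $k$ is $\ZZ_p$ or a field of characteristic zero, and $K$ is its fraction field. Let $G$ be the complex adjoint group of $\mathfrak g$, with maximal torus $\mathsf T$. Let $LG\supset L^+G\supset\Iw$ be its loop group, its positive loop group and the Iwahori subgroup attached to $A^+$. Put $\Fl=LG/\Iw$ and $\Gr=LG/L^+G$.

All complexes are equivariant for loop rotation. We write $H(-)$ for cohomology equivariant under $\mathsf T\times\mathbb C^\times$, whose character lattice is $Y$. After inverting the real roots, $H(\cF)$ becomes the direct sum of the $H(\cF_x)$ over the fixed points $x$. We write $h_x$ for the components of $h\in H(\cF)$.

Let $\cF$ be an $\Iw$-equivariant parity complex on $\Fl$, $\Gr$ or $L^+G\backslash LG$. Its cohomology groups on the fixed points and one-dimensional orbits form a sheaf $\WW(\cF)$ on the corresponding moment graph. By \cite[\S\S4--7]{FW}, this is a BMP-sheaf with free costalks, and its module of global sections is the free module $H(\cF)$. Moreover $\WW$ matches the indecomposable objects on the two sides. The hypotheses of \cite{FW} hold for every $p$, because the labels are primitive and pairwise non-proportional at each vertex.

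For $w\in\Ap$, let $\cB(w)$ be the indecomposable parity complex on $L^+G\backslash LG/\Iw$ whose sheaf on $\Gp$ is $\sB(w)$. From now on we regard $\cB(w)$ as a complex on $\Fl$, and write $\tB(w)$ for its sheaf on $\Ga$.

The stalk $\tB(w)^x$ is $\sB(w)^{\bar x}$, with $f\in S$ acting as $x^{-1}f$. This is because the two torus actions differ by $x$ at the point $x$. The edge modules are obtained in the same way, except that an edge labelled $\beta$ within a coset $Wx$ carries $\tB(w)^x/\beta\tB(w)^x$. There are two consequences.
\begin{itemize}
\item By \eqref{mult}, the sheaf $\tB(w)$ is indecomposable, with top vertex $w_0w$.
\item On a stable interval, $\tB(w)$ is $\sB(w)\st$ up to these twists of the scalars. The twists do not affect sections, costalks or the submodules $\m M^x$.
\end{itemize}

For $\mu$ dominant, let $\cE_\mu$ be the self-dual indecomposable $\Iw$-equivariant parity complex with support the closure of the $L^+G$-orbit $\Gr_\mu$. The open $\Iw$-orbit in $\Gr_\mu$ is that of the fixed point $w_0t_\mu W$. Convolution preserves parity complexes \cite[\S4.1]{JMW1}, and $\cE_\mu$ is a summand of an $L^+G$-equivariant parity complex. So by the Krull--Schmidt property $\cE_\mu\star\cB(w)$ is a sum of shifts of complexes $\cB(y)$.

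Over $K$ the indecomposable parity complexes are the intersection complexes, which we denote by $\IC_\nu$ and $\cB_K(y)$. The $\IC_\nu$ convolve like the simple $G^\vee_K$-modules \cite{MV}. The geometric Steinberg formula (\cite[Theorem 1.3.5]{ABBGM}, \cite{AR}) states that
\begin{equation}\label{steinberg}
\IC_\nu\star\cB_K(c)\cong\cB_K(c+\nu)\qquad\text{for $c$ restricted and $\nu$ dominant.}
\end{equation}
Extending scalars to $K$, we deduce that every summand $\cB(y)$ of $\cE_\mu\star\cB(w)$ has $y\gle w+\mu$, and that $\cB(w+\mu)$ has graded multiplicity $1$.

\section{Statement of the main result and first consequences}

\begin{theor}\label{main}
Let $I=[A,w]$ be stable, with $w=c+\lambda$ and $c$ restricted. Suppose that $(\Gp_I,k)$ is a GKM-pair. Then $M\mapsto M\st$ sends BMP-sheaves on $\Gp_I$ to BMP-sheaves on $\Gs_I$, and
\begin{equation}\label{formula}
\sB(w)\st\cong\bigoplus_{\nu\in\Omega_I}\sP(c+\nu)^{\oplus d_{\nu,\lambda}}.
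\end{equation}
\end{theor}

Applied to the intervals $[A,y]$, the theorem describes $\sB(y)\st$ for every $y\in I$. Together with Lemma \ref{tilt}(i), it gives the second assertion of Theorem \ref{intro}.

\begin{cor}\label{criterion}
In the situation of Theorem \ref{main}, the sheaf $\sB(w)\st$ is indecomposable if and only if $\binom{\alpha(\lambda+\rho)-1}{m}\in k^\times$ for all $\alpha\in\Phi_+$ and $m\geq1$ with $A\gle w-m\alpha^\vee$. This always holds if $p=0$.
\end{cor}

\subsection{The modular form of Lusztig's theorem}
Take $k=\ZZ_p$. Let ${}^pm_{x,y}$ and ${}^pq_{x,y}$ be the graded ranks of $\sB(y)^x$ and $\sP(y)^x$, where a generator lying $i$ degrees below that of $\sP(x)^x$ counts as $v^i$. The ${}^pm_{x,y}$ are the spherical $p$-Kazhdan--Lusztig polynomials. The ${}^pq_{x,y}$ are invariant under translation.

\begin{cor}\label{poly}
Let $I=[A,w]$ be stable, with $w=c+\lambda$. Then
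\[
{}^pm_{A,w}=\sum_{\nu\in\Omega_I}d_{\nu,\lambda}\;{}^pq_{A,c+\nu}.
\]
Let $r\geq0$ be minimal such that $A\not\gle w-p^r\alpha^\vee$ for all $\alpha\in\Pi$. As $\mu$ ranges over the coweights with $I+\mu$ stable, ${}^pm_{A+\mu,w+\mu}$ depends only on $\mu$ modulo $p^rX$. No smaller power of $p$ has this property. The value for $\lambda+\mu\in-\rho+p^rX$ is ${}^pq_{A,w}$.
\end{cor}
\begin{proof}
The formula follows from Theorem \ref{main}, and the periodicity from Lemma \ref{tilt}(ii). The last assertion follows by taking $\lambda+\mu=(p^R-1)\rho$ with $R$ large, since Steinberg modules are both tilting and Weyl modules. Applied to an arbitrary interval, this also shows that ${}^pq_{x,y}\neq0$ whenever $x\gle y$.

Suppose that $r\geq1$, and choose $\alpha\in\Pi$ with $A\gle w-p^{r-1}\alpha^\vee$. Take $\lambda+\mu+\rho=(p^R+p^{r-1})\rho$ with $R$ large. The condition of Lemma \ref{tilt}(i) then fails for $\alpha$ and $m=p^{r-1}$. So ${}^pm_{A+\mu,w+\mu}\neq{}^pq_{A,w}$, although $\lambda+\mu\in-\rho+p^{r-1}X$.
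\end{proof}

\subsection{Examples}

\begin{expl}
Let $\mathfrak g=\mathfrak{sl}_2$, $w=t_\lambda$ with $n=\alpha(\lambda)\geq2$, and $A=w-\alpha^\vee$. The stable graph is a path with labels $\beta$ and $\beta+\delta$, for a suitable $\beta$. The one non-stable edge $A\to w$ has label $\beta+n\delta$. So $\sB(w)^A$ is the projective cover of the submodule of $S/(\beta)\oplus S/(\beta+n\delta)$ generated by $(1,1)$ and $(\delta,0)$. It has rank one if $n\in k^\times$ and rank two otherwise, in agreement with Corollary \ref{criterion}.
\end{expl}

\begin{expl}\label{counter}
Let $\mathfrak g=\mathfrak{sl}_3$, with highest root $\theta$, and let $k=\FF_p$ with $p\geq7$. Choose $a>0$ with $p\mid 2a+1$, and put $w=t_{a\rho}$ and $A=w-\theta^\vee$. By \S\ref{stableint} the interval $I=[A,w]$ is stable. On the barycentres of its alcoves, a simple root takes values in $[a-\frac53,a+\frac43]$, and $\theta$ takes values in $[2a-\frac43,2a+\frac23]$.

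Write the labels at a vertex $x$ as $x^{-1}(\alpha-j\delta)$ with $\alpha\in\Phi_+$. For $\alpha$ simple, Lemma \ref{edges} gives $j\in\{a-1,a,a+1,1,-1\}$. For $\alpha=\theta$ it gives $j\in\{2a-1,-1\}$ at $A$, $j\in\{2a,1\}$ at $w$, and $j\in\{2a-1,2a\}$ elsewhere. Each of these sets consists of distinct residues modulo $p$, so $(\Gp_I,\FF_p)$ is a GKM-pair.

However, $\theta(a\rho+\rho)-1=2a+1$ vanishes in $k$, so $\sB(w)\st$ is decomposable. Since $a$ can be arbitrarily large, the indecomposability asserted in \cite[Theorem 6.1]{La1} fails in positive characteristic without the condition of Corollary \ref{criterion}.
\end{expl}

\begin{rem}
Neither hypothesis of Theorem \ref{main} can be dropped.

Take $\mathfrak g=\mathfrak{sl}_3$, $k=\QQ$, and the Bruhat interval in $\Ap$ from $1$ to $t_{\theta^\vee}$, which is not stable. The stalk of $\sB(t_{\theta^\vee})$ at $1$ has rank two. But $1$ lies on a single stable edge, and the stalk at its other end has rank one. So $\sB(t_{\theta^\vee})\st$ is not an indecomposable BMP-sheaf.

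Over a field of characteristic $p$, Lemma \ref{edges} shows that both labelled graphs are unchanged by dominant translations in $pX$. The multiplicities $d_{\nu,\lambda}$ are not, by Corollary \ref{poly}. So \eqref{formula} cannot hold over such a field for all stable intervals.
\end{rem}

\section{Flabbiness and the case of characteristic zero}

In this section $k$ is $\ZZ_p$ or a field of characteristic zero, and $I=[A,w]$ is stable.

\subsection{A lifting lemma}

\begin{lem}\label{lift}
Let $\mu$ be dominant and $g=w_0t_\mu$. There is a map
\[
\pi\colon H(\cE_\mu\star\cB(w))\longrightarrow H(\cB(w)),
\]
homogeneous of degree $\ell(t_\mu)$ and semilinear for the automorphism $g^{-1}$ of $S$, such that $\pi(h)_x$ depends only on $h_{gx}$. For every set $U\subset\We$ that is open for the Bruhat order:
\begin{itemize}
\item[(i)] the image of $H(\cB(w))$ in $\bigoplus_{x\in g^{-1}U}\tB(w)^x$ is free;
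\item[(ii)] every element of $H(\cB(w))$ that vanishes on $g^{-1}U$ is the image under $\pi$ of an element that vanishes on $U$.
\end{itemize}
\end{lem}
\begin{proof}
Call a complex \emph{$!$-even} if its corestrictions to $\Iw$-orbits have free cohomology sheaves, all in even degrees. Let $Z\subset\Fl$ be the closed union of the orbits not indexed by $U$. For $\cF$ a $!$-even complex on $\Fl$, induction on the number of orbits gives an exact sequence of free modules in even degrees
\[
0\to H_Z(\cF)\to H(\cF)\to H(\Fl\setminus Z,\cF)\to0 .
\]
By localisation, $H_Z(\cF)$ consists of the elements whose components vanish on $U$.

Let $j$ be the inclusion of the open $\Iw$-orbit in the support of $\cE_\mu$, and let $i$ be the inclusion of its complement. Up to a common shift, the terms of the triangle
\[
i_*i^!\cE_\mu\to\cE_\mu\to j_*j^*\cE_\mu\to
\]
are $!$-even. The same holds after convolution with $\cB(w)$. Indeed, $\cB(w)$ is a summand of a Bott--Samelson complex. Convolution with the latter is composed of the pullback to $\Fl$, of pushforwards and pullbacks along the standard $\mathbb P^1$-fibrations, and of right translation by an element of length zero. Each of these preserves $!$-even complexes.

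Put $\cF''=j_*j^*\cE_\mu\star\cB(w)$. It follows that $H_Z(\cE_\mu\star\cB(w))\to H_Z(\cF'')$ is onto, and that $H(\cF'')/H_Z(\cF'')$ is free.

The open orbit is an affine space with fixed point $gW$. So restriction to the fibre of the twisted product over $gW$ identifies $H(\cF'')$ with a shift of $H(g_*\cB(w))$. This is $H(\cB(w))$, with scalars and fixed points moved by $g$. Take for $\pi$ the resulting map.
\end{proof}

The support $\Sigma=\{x\mid\bar x\leq w\}$ of $\tB(w)$ is finite. It contains $I$, and its elements are $\gle w$. If $\mu$ is sufficiently dominant, then $[x,y]+\mu$ is stable for all $x\gle y$ in $\Sigma$. Multiplication by $w_0$ is an order isomorphism from the minimal to the maximal representatives of $W\backslash\We$. So, for such $\mu$,
\begin{equation}\label{large}
x\gle y\iff gx\leq gy\qquad(x,y\in\Sigma).
\end{equation}
We then say that $\mu$ is \emph{large for $w$}.

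\subsection{Flabbiness}
Lanini \cite[\S7.1]{La1} obtains flabbiness for the generic order with translation functors, and Gobet \cite{Go} studies such twisted filtrations for Soergel bimodules. We deduce it from Lemma \ref{lift}.

\begin{prop}\label{flabby}
For every open $J\subset I$, the map $H(\cB(w))\to\Gamma(J,\sB(w)\st)$ is onto. If $M$ is any BMP-sheaf on $\Gp_I$, then $M\st$ is a BMP-sheaf with free costalks.
\end{prop}
\begin{proof}
The set $J$ is upwardly closed in $(\Sigma,\gle)$. By \eqref{large} and Lemma \ref{lift}(i), the image $H^J$ of $H(\cB(w))$ in $\Gamma(J,\tB(w))$ is free.

Localise at a prime $\mathfrak p$ of height one. Only the edges of $\Ga$ with label in $\mathfrak p$ still impose conditions, and these edges are pairwise disjoint. By (BMP4), an element at one end of an edge extends to the other end. Hence $H^J_{\mathfrak p}=\Gamma(J,\tB(w))_{\mathfrak p}$. As $H^J$ is free and $\Gamma(J,\tB(w))$ is torsion-free, the two modules are equal.

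Thus $\sB(w)\st$ is flabby, and it inherits the other three axioms. Up to a twist, its costalk at $x$ is the kernel of the surjection of free modules $H^{[x,w]}\to H^{[x,w]\setminus\{x\}}$, so it is free. For general $M$, apply this to the intervals $[A,y]$ with $y\in I$.
\end{proof}

\subsection{Splitting off summands by convolution}
For a stable interval $[z,y]$, let $\sigma_{z,y}$ be the graded multiplicity of $\sP(z)$ in $\sB(y)\st$. Thus $\sigma_{y,y}=1$. We put $\sigma_{z,y}=0$ if $z\not\gle y$. For $z\in I$ and $\mu$ dominant, let $n^\mu_z$ be the graded multiplicity of $\cB(z+\mu)$ in $\cE_\mu\star\cB(w)$.

\begin{prop}\label{split}
If $\mu$ is large for $w$, then $n_z^\mu\geq\sigma_{z,w}$ for all $z\in I$.
\end{prop}
\begin{proof}
Put $M=\sB(w)\st$ and $F=\WW(\cE_\mu\star\cB(w))$. By (BMP4), the map $\pi$ induces a semilinear map $F^{gz}\to M^z$, and hence a map $F^{gz}/\m F^{gz}\to M^z/\m M^z$.

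Let $m\in M_z$. By Proposition \ref{flabby} there is $h\in H(\cB(w))$ with $h_z=m$ and $h_y=0$ for all $y\succ z$. Apply Lemma \ref{lift}(ii) to $U=\{x\mid x>gz\}$. By \eqref{large} we get $h=\pi(\tilde h)$, with $\tilde h$ vanishing on $U$. Then $\tilde h_{gz}$ lies in the costalk $F_{gz}$ and maps to $m$.

So the image of $M_z$ in $M^z/\m M^z$ is a subquotient of the image of $F_{gz}$ in $F^{gz}/\m F^{gz}$. Now $gz$ is the top vertex of $\tB(z+\mu)$, and $\pi$ has degree $\ell(z+\mu)-\ell(z)$. The claim follows from \eqref{mult}.
\end{proof}

\begin{cor}\label{zero}
If $k$ is a field of characteristic zero, then $\sB(w)\st\cong\sP(w)$ on $I$.
\end{cor}
\begin{proof}
By \eqref{steinberg}, no shifts occur in the decomposition of $\IC_\mu\star\cB_K(w)$. So $\sigma_{z,w}$ is a constant, by Proposition \ref{split}. For $z\neq w$, the stalk of the intersection complex at $z$ is generated in degrees $<-\ell(z)$, whereas $\sP(z)^z$ is generated in degree $-\ell(z)$. Hence $\sigma_{z,w}=0$.
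\end{proof}

\section{General case}

Until \S\ref{rings} we take $k=\ZZ_p$ and $K=\QQ_p$. We fix a stable interval $I=[A,w]$, with $w=c+\lambda$. Let $S_{(p)}$ be the localisation of $S$ at the prime $(p)$. All real roots are units in it.

Let $a_{z,y}$ be the graded multiplicity of $\cB_K(z)$ in $\cB(y)\otimes K$. Let $b_{z,y}$ be the graded multiplicity in $\sP(y)\otimes K$ of the indecomposable BMP-sheaf over $K$ with top vertex $z$. The matrix $(b_{z,y})$ is unitriangular and invariant under translation. Corollary \ref{zero} gives
\begin{equation}\label{abs}
a_{z,w}=\sum_{y\in I}b_{z,y}\,\sigma_{y,w}\qquad(z\in I).
\end{equation}

\subsection{The summands of type $c$}
For good $p$ the complex $\cE_\lambda$ corresponds to $T(\lambda)$ under the geometric Satake equivalence \cite{JMW2,MR}. This can fail for bad $p$. We only need the following consequence, which is proved for all $p$ in Appendix A.

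\begin{prop}\label{spherical}
If $\nu$ lies in a cap of $\lambda$, then the graded multiplicity of $\IC_\nu$ in $\cE_\lambda\otimes K$ is the constant $d_{\nu,\lambda}$.
\end{prop}

\begin{prop}\label{typec}
We have $a_{c+\nu,w}=d_{\nu,\lambda}$ for all $\nu\in\Omega_I$.
\end{prop}
\begin{proof}
Write $\cE_\lambda\otimes K=\cE'\oplus\cE''$, where $\cE'=\bigoplus_{\nu\in\Omega_I}\IC_\nu^{\oplus d_{\nu,\lambda}}$ and $\cE''$ vanishes on $\Gr_\nu$ for all $\nu\in\Omega_I$. Write also $\cB(c)\otimes K=\cB_K(c)\oplus\mathcal N$. The summands of $\mathcal N$ are indexed by dominant elements shorter than $c$, so none has type $c$. Put $\cF=\cE_\lambda\star\cB(c)$. By \eqref{steinberg},
\[
\cF\otimes K=\cF'\oplus\mathcal R,\qquad\cF'=\cE'\star\cB_K(c)=\bigoplus_{\nu\in\Omega_I}\cB_K(c+\nu)^{\oplus d_{\nu,\lambda}},
\]
where $\mathcal R$ is the sum of the other three products. No shift of a summand of $\cF'$ occurs in $\mathcal R$.

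Let $\phi$ be an idempotent endomorphism of $\cF$ with kernel $\cB(w)$. By \eqref{steinberg} and Schur's lemma, its diagonal block on $\cF'$ is $\psi\star\mathrm{id}$ for an endomorphism $\psi$ of $\cE'$. Every composite $\cF'\to\mathcal R\to\cF'$ vanishes, so $\psi$ is idempotent. The multiplicity of $\cB_K(c+\nu)$ in the image of $\phi\otimes K$ equals that of $\IC_\nu$ in the image of $\psi$. This is zero for $\nu=\lambda$, and we must show that $\psi=0$.

Suppose not, and let $\nu$ be maximal such that $\IC_\nu$ occurs in the image of $\psi$. Extend $\psi$ by zero on $\cE''$. Put $\sE=\WW(\cE_\lambda)$ and $g=w_0t_\nu$. Let $o=gW$ be the largest fixed point of $\Gr_\nu$. We claim that $\psi^o$ preserves $\sE^o$.

Apply the localisation theorem to the fibre of the convolution map over $gc$. It decomposes $H(\cF_{gc})\otimes S_{(p)}$ into summands indexed by the fixed points of the fibre, functorially in both factors. The stalk of $\cB(c)$ at $c$ has rank one, so the fixed point lying over $o$ contributes $\sE^o\otimes S_{(p)}$. Since $\cE''$ vanishes at $o$ and $\mathcal N$ vanishes at $c$, the complex $\mathcal R$ contributes nothing at this fixed point.

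The diagonal block of $\phi$ on this summand is therefore $\psi^o$. So $\psi^o$ preserves $\sE^o\otimes S_{(p)}$. It also preserves $\sE^o\otimes K$, and the intersection of these two modules is $\sE^o$. This proves the claim.

By the choice of $\nu$, the map $\psi$ vanishes at all vertices above $o$. The edge modules of $\sE$ have no $p$-torsion, so $\psi^o(\sE^o)$ lies in the costalk $\sE_o$. But $\psi^o(\sE^o)$ is a non-zero direct summand of $\sE^o$. As $\nu\neq\lambda$, this contradicts $\sE_o\subset\m\sE^o$.
\end{proof}

\begin{cor}\label{reduction}
If $\sigma_{z,w}=0$ for all $z\in I$ not of type $c$, then \eqref{formula} holds.
\end{cor}
\begin{proof}
We first show that $b_{y-\gamma,y}=0$ for all $y$ of type $c$ and all $\gamma>0$. After a translation we may assume that $y=c+(p^R-1)\rho$, with $R$ so large that $[y-\gamma,y]$ is stable. The Steinberg module is both a tilting and a Weyl module, so $a_{y-\gamma,y}=0$ by Proposition \ref{typec}. By \eqref{abs} we have $b_{y-\gamma,y}\leq a_{y-\gamma,y}$, which gives the assertion.

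Under the hypothesis, \eqref{abs} now reads $\sigma_{c+\nu,w}=a_{c+\nu,w}=d_{\nu,\lambda}$.
\end{proof}

\subsection{Removing the other summands}

\begin{prop}\label{descent}
Let $\mu$ be large for $w$, and let $z\in I\setminus\{w\}$. If $\sigma_{z+\mu,w+\mu}\neq0$, then $\sigma_{z+\gamma,w}\neq0$ for some $\gamma>0$.
\end{prop}
\begin{proof}
The complex $\cE_\mu\otimes K$ is a sum of shifts of complexes $\IC_\eta$, so it defines a graded $G^\vee_K$-module. Let $e_\gamma\in\NN[v^{\pm1}]$ be the graded multiplicity of the weight $\mu-\gamma$ in this module. Then $e_0=1$, and $e_\gamma=0$ unless $\gamma\geq0$.

Let $x=c'+\zeta\in I$ and let $c'+\nu\gle w$ be dominant, with $c'$ restricted. By \eqref{steinberg} and Brauer's formula, the multiplicity of $\cB_K(x+\mu)$ in $(\cE_\mu\otimes K)\star\cB_K(c'+\nu)$ is
\[
\sum_{u\in W}(-1)^{\ell(u)}e_{u\cdot\nu-\zeta}.
\]
If the term of $u$ is non-zero, then $x\gle c'+u\cdot\nu\gle w$. Since $I$ is stable, this forces $u\cdot\nu$ to be dominant, so $u=1$. Counting $\cB_K(x+\mu)$ in $(\cE_\mu\star\cB(w))\otimes K$ in two ways therefore gives
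\[
\sum_{y\in I}a_{x+\mu,y+\mu}\,n^\mu_y=\sum_{\gamma\geq0}e_\gamma\,a_{x+\gamma,w}\qquad(x\in I).
\]

By \eqref{abs} and translation invariance, the two sides are obtained by applying the unitriangular matrix $(b_{x,x'})_{x,x'\in I}$ to the same expressions with $\sigma$ in place of $a$. Hence
\[
\sum_{y\in I}\sigma_{x+\mu,y+\mu}\,n^\mu_y=\sum_{\gamma\geq0}e_\gamma\,\sigma_{x+\gamma,w}\qquad(x\in I).
\]
Take $x=z$, and keep only the terms $y=w$ and $y=z$ on the left. We have $n_w^\mu=1$, and $n_z^\mu\geq\sigma_{z,w}$ by Proposition \ref{split}. The term $\gamma=0$ thus cancels, and
\[
\sigma_{z+\mu,w+\mu}\leq\sum_{\gamma>0}e_\gamma\,\sigma_{z+\gamma,w}.\qedhere
\]
\end{proof}

\begin{cor}\label{far}
For every $r\geq0$ there is a dominant $\mu\in p^rX$ such that \eqref{formula} holds for $I+\mu$.
\end{cor}
\begin{proof}
Let $N=|I|$. Choose $\eta_1,\dots,\eta_N\in p^rX$ successively, with $\eta_i$ large for $w+\eta_1+\dots+\eta_{i-1}$. Let $\mu$ be their sum.

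Suppose that $\sigma_{z+\mu,w+\mu}\neq0$ for some $z\in I$ not of type $c$. No translate of $z$ equals $w$, so we can apply Proposition \ref{descent} $N$ times. This produces a strictly increasing chain of $N+1$ translates of $z$ in $I$, which is impossible. Now apply Corollary \ref{reduction} to $I+\mu$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{main} for $k=\ZZ_p$]
The first assertion is Proposition \ref{flabby}. Let $P$ be the right-hand side of \eqref{formula}. For each $r$ choose $\mu_r\in p^rX$ as in Corollary \ref{far}. Let $M_r$ be the restriction of $\sB(w+\mu_r)$ to $I+\mu_r$, shifted so that its top stalk is generated in degree $-\ell(w)$.

By Lemma \ref{edges}, we may view $M_r$ as a sheaf on the graph underlying $\Gp_I$, with labels $l_r(E)$ that converge $p$-adically to $l(E)$. By Lemma \ref{tilt}(ii), for large $r$ we may identify the graded modules $M_r^x$ and $P^x$ for all $x\in I$. For each such $r$, choose:
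\begin{itemize}
\item for each edge $E\colon x\to y$, a map $f_E\colon P^x\to P^y$ of degree zero lifting the structure map $P^x\to P^y/l_r(E)P^y$;
\item homogeneous global sections of $M_r$ lifting a fixed basis of each $P^x$;
\item a frame of $M_r$ at each vertex, which exists by Lemma \ref{frames};
\item for each section $m$ chosen above and each edge $E\colon x\to y$, the element $m_E\in P^y$ with $f_E(m_x)-m_y=l_r(E)m_E$.
\end{itemize}

The degrees of the sections in a frame are bounded below, and their sum is fixed by the determinant. After passing to a subsequence, all degrees are thus independent of $r$. The chosen data then lie in a fixed finitely generated $\ZZ_p$-module, and the units occurring in the determinants lie in $\ZZ_p^\times$. Both sets are compact, so we may assume that all the data converge.

The limits of the maps $f_E$ define a sheaf $M$ on $\Gp_I$, with $M^x=P^x$ and $M^E=P^y/l(E)P^y$. The limits of the chosen sections are sections of $M$. So $M$ satisfies (BMP1), (BMP2) and (BMP4), and it has a frame at every vertex. By Lemma \ref{frames} it is a BMP-sheaf. Since $M^w\neq0$, it has $\sB(w)$ as a summand.

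By Proposition \ref{flabby}, $M\st$ is a BMP-sheaf. Its stalks are those of $P$, so $M\st\cong P$. Hence every summand $\sP(z)$ of $\sB(w)\st$ has $z$ of type $c$, and Corollary \ref{reduction} completes the proof.
\end{proof}

\subsection{Other coefficient rings}\label{rings}

\begin{proof}[End of the proof of Theorem \ref{main}]
Put $k_0=\ZZ_p$ if $p>0$, and $k_0=\QQ$ if $p=0$. The theorem holds over $k_0$, and there is a local homomorphism $k_0\to k$. Extension of scalars commutes with $M\mapsto M\st$. It is thus enough to show that, on $I$, it takes $\sB(y)$ and $\sP(y)$ to the corresponding sheaves over $k$.

Let $M$ be one of these sheaves over $k_0$. It has free costalks; for $\sP(y)$ this holds because it is a summand of $\sB(y)\st$. So $M$ has a frame at every vertex. Extension of scalars preserves frames, as well as (BMP1), (BMP2) and (BMP4). By the GKM hypothesis and Lemma \ref{frames}, $M\otimes k$ is therefore a BMP-sheaf whose costalks are spanned by those of $M$. For $x\neq y$ they lie in $\m(M\otimes k)^x$, so $M\otimes k$ is indecomposable by \eqref{mult}.
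\end{proof}

\appendix
\section{Spherical parity sheaves near the open orbit}

We prove Proposition \ref{spherical} for every prime $p$. Let $k=\ZZ_p$, and fix a cap $\Omega$ of $\lambda$. The description of stalks by equivariant maps used below is modelled on the characteristic zero results of Ginzburg and Riche \cite{GR}. For related results on zastava spaces in good characteristic, see \cite{ADR}.

Let $B^\vee=\mathsf T^\vee N^\vee\subset G^\vee$ be the Borel subgroup of the positive roots, with Lie algebra $\mathfrak b^\vee=\mathfrak t^\vee\oplus\mathfrak n^\vee$. Inside the coadjoint representation, put
\[
\mathfrak u=(\mathfrak g^\vee/\mathfrak b^\vee)^*,\qquad\mathfrak c=(\mathfrak g^\vee/\mathfrak n^\vee)^*=(\mathfrak t^\vee)^*\oplus\mathfrak u .
\]
The weights of $\mathfrak u$ are the positive roots of $G^\vee$. Let $\mathfrak u^\circ\subset\mathfrak u$ be the open set where the coordinates of the simple roots are invertible.

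\begin{lem}\label{dense}
Over $\overline{\FF}_p$, the set $\mathfrak u^\circ$ is a single $B^\vee$-orbit.
\end{lem}
\begin{proof}
In every characteristic, only finitely many coadjoint orbits meet $\mathfrak u$; the last cases were settled in \cite{Xu}. So one of them meets $\mathfrak u^\circ$ in a dense subset $O$.

Suppose that $\xi\in\mathfrak u^\circ$ and $g\xi\in\mathfrak u$, with $g\in B^\vee uB^\vee$ and $u\in W$. Then $u$ keeps all simple roots positive, so $u=1$. Thus $O$ is an open $B^\vee$-orbit.

Now fix the simple coordinates. The resulting affine space meets $O$ in a single $N^\vee$-orbit. This orbit is open, and it is closed because $N^\vee$ is unipotent. Hence $O=\mathfrak u^\circ$.
\end{proof}

Let $V$ be the tilting module over $\ZZ_p$ that lifts $T(\lambda)$ \cite[II.E]{Ja}. Let $\cT$ be the corresponding perverse sheaf on $\Gr$ \cite{MV}. Verdier duality exchanges standard and costandard sheaves, so $\cT$ is self-dual. Its ordinary cohomology is free and lies in degrees of one parity, so $H(\cT)$ is free.

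We index the fixed points of $\Gr$ by $X$. Put $\sT=\WW(\cT\otimes K)$, and let $L^\nu$ be the image of $H(\cT)$ in $\sT^\nu$.

\begin{lem}\label{free}
For $\nu\in W\Omega$, the $S$-module $L^\nu$ is free.
\end{lem}
\begin{proof}
By $G$-equivariance we may assume that $\nu\in w_0\Omega$. Then $\zeta=-\nu$ lies in the cap $-w_0\Omega$ of the highest weight of $V^*$.

\emph{Step 1: the localisation modulo $\delta$.} Put $S_0=S/(\delta)=\Sym(\mathfrak t^\vee)$. By \cite[Lemma 2.2 and \S5]{YZ}, we have $H(\cT)/\delta=V\otimes S_0$, and the $\mathsf T$-equivariant Chern class of a rational multiple of the determinant line bundle acts on $V\otimes S_0\otimes K$ as $e+f$. Here
\[
e=\sum_{\alpha\in\Pi}|\alpha^\vee|^2x_\alpha,
\]
where the $x_\alpha$ generate the simple root spaces over $\ZZ$ and short coroots have $|\alpha^\vee|^2=1$. Up to sign, $f$ is the map $(\mathfrak t^\vee_K)^*\to\mathfrak t^\vee_K$ with $\alpha^\vee\mapsto|\alpha^\vee|^2\alpha$.

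Let $\kappa\colon(\mathfrak g^\vee_K)^*\to\mathfrak g^\vee_K$ be the equivariant isomorphism extending $f$. It sends an integral generator of weight $\alpha^\vee$ to $\pm|\alpha^\vee|^2x_\alpha$. So $e+f=\kappa(\xi+h)$, where $\xi\in\mathfrak u^\circ(\ZZ_p)$ is supported on the simple roots and $h$ is the tautological $S_0$-point of $(\mathfrak t^\vee)^*$.

The Chern class takes the distinct values $\eta(\kappa h)$ at the fixed points $\eta$. Over the fraction field of $S_0$, the decomposition by fixed points is therefore the eigenspace decomposition of $\kappa(\xi+h)$. Let $L_0$ be the image of $V\otimes S_0$ in the eigenspace of $\nu$.

\emph{Step 2: $L_0$ is free.} For a $B^\vee$-module $N$ with weights $\leq0$, put
\[
F(N)=\Hom_{B^\vee}(k_\zeta,V^*\otimes N).
\]
Let $\nabla(\eta)$ be a factor of a good filtration of $V^*$. The natural map $\nabla(\eta)\to\Ind_{\mathsf T^\vee}^{B^\vee}k_\eta$ is injective modulo $p$. By \eqref{kostant} it is bijective in all weights $\geq\zeta$. Moreover, $\Ext^\bullet_{B^\vee}(k_\zeta,-)$ vanishes on modules without weights $\geq\zeta$. So $\Ext^i_{B^\vee}(k_\zeta,\nabla(\eta)\otimes N)$ is $N_{\zeta-\eta}$ for $i=0$, and is zero for $i>0$. Thus $F$ is exact, and it has a functorial filtration with quotients $N_{\zeta-\eta}$.

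Take $N=k[\mathfrak c]$, on which $S_0$ acts by $B^\vee$-endomorphisms. By \eqref{kostant}, the module $F_0=F(k[\mathfrak c])$ is free over $S_0$, with the same rank as $(V^*)_\zeta$. By exactness, $F_0\otimes_{S_0}\FF_p=F(\FF_p[\mathfrak u])$.

The elements of $F_0$ are the maps $\varphi\colon\mathfrak c\to V^*$ with $b\,\varphi(b^{-1}\,\cdot\,)=\zeta(b)\varphi$ for $b\in B^\vee$. Evaluation at $\xi+h$ gives a map $F_0\to V^*\otimes S_0$, which is homogeneous when $V^*$ is graded by twice the height. Modulo the graded maximal ideal it is evaluation at $\xi$, and this is injective by Lemma \ref{dense}. So the map is a split injection.

The element $\kappa(\xi+h)$ lies in $\mathfrak b^\vee\otimes S_0\otimes K$ and annihilates $\xi+h$. It therefore acts on $\varphi(\xi+h)$ by $\zeta(\kappa h)$. By comparing ranks, we see that $F_0$ spans the eigenspace dual to that of $\nu$. The dual surjection $V\otimes S_0\to F_0^*$ thus identifies $L_0$ with the free module $F_0^*$.

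\emph{Step 3: lifting to $S$.} Let $R$ be the localisation of $S$ at the prime $(p,\delta)$. The real roots are units in $R$, so $H(\cT)\otimes R=\bigoplus_\eta L^\eta\otimes R$. Hence $L_0$ is the image of $L^\nu$ in $(L^\nu\otimes R)/\delta$.

Lift a homogeneous basis of $L_0$ to $L^\nu$, and let $L'$ be its span. By Nakayama's lemma, $L'\otimes R=L^\nu\otimes R$. In particular $L'$ is free. The module $L^\nu\otimes K=\sT^\nu$ is free too, and its reduction modulo $\delta$ surjects onto the free module $L_0\otimes K$ of the same rank. So this surjection is bijective, and $L'\otimes K=L^\nu\otimes K$. We conclude that
\[
L^\nu\subset(L'\otimes K)\cap(L'\otimes S_{(p)})=L'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{spherical}]
Let $\sE=\WW(\cE_\lambda)$. The set $W\Omega$ is open in its support. We construct a morphism $\theta\colon\sT\to\sE\otimes K$ such that $\theta(L^\nu)\subset\sE^\nu$ for $\nu\in W\Omega$, with equality at the top vertex.

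At the top vertex, both lattices are free of rank one and generated in the same degree. Suppose that $\theta$ has been defined above a vertex $\nu\in W\Omega$. Choose a homogeneous basis of $L^\nu$ by Lemma \ref{free}, and lift each basis element to some $m\in H(\cT)$. The elements $\theta(m_\eta)$ form a section of $\sE$ over the vertices $\eta$ above $\nu$, because the edge modules have no $p$-torsion. By flabbiness this section extends to $\nu$, and we take the extension as $\theta(m_\nu)$. At the vertices outside $W\Omega$, do the same over $K$.

Self-duality gives perfect bilinear forms on $H(\cT)$ and $H(\cE_\lambda)$. Over $S_{(p)}$, these modules are the orthogonal sums of the $L^\nu\otimes S_{(p)}$ and of the $\sE^\nu\otimes S_{(p)}$. So the adjoint $\theta^*$ of $\theta$ on global sections respects the fixed points, and for $\nu\in W\Omega$ it maps $\sE^\nu\otimes S_{(p)}$ to $L^\nu\otimes S_{(p)}$.

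By (BMP2) and (BMP4), the composite $\theta\theta^*$ comes from an endomorphism of the sheaf $\sE\otimes K$. For $\nu\in W\Omega$ it preserves both $\sE^\nu\otimes K$ and $\sE^\nu\otimes S_{(p)}$, and hence $\sE^\nu$. It is a unit at the top vertex, so it is an automorphism of $\sE$ on $W\Omega$. In particular $\theta\colon\sT^\nu\to\sE^\nu\otimes K$ is onto for $\nu\in W\Omega$.

Let $U=\bigcup_{\nu\in\Omega}\Gr_\nu$. On $U$, the stalks of $\cE_\lambda$ thus satisfy the degree bounds of a perverse sheaf. The complex $\mathcal P=(\cE_\lambda\otimes\FF_p)|_U$ is self-dual, so it is perverse. It is indecomposable, as is any non-zero open restriction of an indecomposable parity complex \cite[Proposition 2.11]{JMW1}. By the geometric Satake equivalence it is an object of $\mathcal C_\Omega$.

We finish as in \cite{JMW2}. Let $j_\nu\colon\Gr_\nu\to U$ be the inclusion. Then $\Ext^1(\Delta(\nu),\mathcal P)$ embeds in $\Hom(j_{\nu!}\FF_p[\dim\Gr_\nu],\mathcal P[1])$, which vanishes by parity. Dually, $\Ext^1(\mathcal P,\nabla(\nu))=0$. So $\mathcal P$ is the tilting object $T(\lambda)$ of $\mathcal C_\Omega$.

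The sheaf $\Delta(\nu)$ is the reduction of an integral form of $\IC_\nu$ \cite[\S8]{MV}, so their stalks have the same Euler characteristics. The same is true of $\mathcal P$ and the semisimple perverse sheaf $(\cE_\lambda\otimes K)|_U$. Therefore
\[
(\cE_\lambda\otimes K)|_U\cong\bigoplus_{\nu\in\Omega}(\IC_\nu|_U)^{\oplus d_{\nu,\lambda}}.\qedhere
\]
\end{proof}

\begin{thebibliography}{ABBGM}

\bibitem[Ab1]{Ab1} N.~Abe, \emph{Braden--MacPherson sheaves on alcoves}, arXiv:2510.11093.

\bibitem[Ab2]{Ab2} N.~Abe, \emph{Stability of affine $p$-Kazhdan--Lusztig polynomials}, arXiv:2612.44116.

\bibitem[ADR]{ADR} P.~Achar, G.~Dhillon, S.~Riche, \emph{Modular intersection cohomology of Drinfeld's compactifications}, arXiv:2505.17953.

\bibitem[AR]{AR} P.~Achar, S.~Riche, \emph{A geometric Steinberg formula}, Transform. Groups 28 (2023).

\bibitem[ABBGM]{ABBGM} S.~Arkhipov, R.~Bezrukavnikov, A.~Braverman, D.~Gaitsgory, I.~Mirkovi\'c, \emph{Modules over the small quantum group and semi-infinite flag manifold}, Transform. Groups 10 (2005).

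\bibitem[BB]{BB} A.~Bj\"orner, F.~Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.

\bibitem[BM]{BM} T.~Braden, R.~MacPherson, \emph{From moment graphs to intersection cohomology}, Math. Ann. 321 (2001).

\bibitem[Do1]{Do1} S.~Donkin, \emph{On tilting modules for algebraic groups}, Math. Z. 212 (1993).

\bibitem[Do2]{Do2} S.~Donkin, \emph{The $q$-Schur algebra}, Cambridge University Press, 1998.

\bibitem[Fi]{Fi} P.~Fiebig, \emph{Periodicity for subquotients of the modular category $\mathcal O$}, arXiv:2111.02077.

\bibitem[FW]{FW} P.~Fiebig, G.~Williamson, \emph{Parity sheaves, moment graphs and the $p$-smooth locus of Schubert varieties}, Ann. Inst. Fourier 64 (2014).

\bibitem[GR]{GR} V.~Ginzburg, S.~Riche, \emph{Differential operators on $G/U$ and the affine Grassmannian}, J. Inst. Math. Jussieu 14 (2015).

\bibitem[Go]{Go} T.~Gobet, \emph{Twisted filtrations of Soergel bimodules and linear Mikado braids}, J. Algebra 484 (2017).

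\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[JMW1]{JMW1} D.~Juteau, C.~Mautner, G.~Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. 27 (2014).

\bibitem[JMW2]{JMW2} D.~Juteau, C.~Mautner, G.~Williamson, \emph{Parity sheaves and tilting modules}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem[Ka]{Ka} S.~Kato, \emph{On the Kazhdan--Lusztig polynomials for affine Weyl groups}, Adv. Math. 55 (1985).

\bibitem[La1]{La1} M.~Lanini, \emph{On the stable moment graph of an affine Kac--Moody algebra}, Trans. Amer. Math. Soc. 367 (2015). Statements and numbering refer to the version arXiv:1210.3218 of October 2012.

\bibitem[La2]{La2} M.~Lanini, \emph{Semi-infinite combinatorics in representation theory}, arXiv:1505.01046.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Hecke algebras and Jantzen's generic decomposition patterns}, Adv. Math. 37 (1980).

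\bibitem[MR]{MR} C.~Mautner, S.~Riche, \emph{Exotic tilting sheaves, parity sheaves on affine Grassmannians, and the Mirkovi\'c--Vilonen conjecture}, J. Eur. Math. Soc. 20 (2018).

\bibitem[MV]{MV} I.~Mirkovi\'c, K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007).

\bibitem[RW]{RW} S.~Riche, G.~Williamson, \emph{A simple character formula}, Ann. H. Lebesgue 4 (2021).

\bibitem[So]{So} P.~Sobaje, \emph{On character formulas for simple and tilting modules}, Adv. Math. 369 (2020).

\bibitem[Xu]{Xu} T.~Xue, \emph{Nilpotent coadjoint orbits in small characteristic}, J. Algebra 397 (2014).

\bibitem[YZ]{YZ} Z.~Yun, X.~Zhu, \emph{Integral homology of loop groups via Langlands dual groups}, Represent. Theory 15 (2011).

\end{thebibliography}
\end{document}
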